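# Alternating Set Quantifiers by Counting and Folding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Reiter's theorem (2016) that the set quantifier alternation hierarchies of modal logic are strict over finite grids and graphs. The original proof relies on the strictness of the monadic second-order hierarchy and on the logical characterization of tiling systems. Ours needs neither. Its witnesses are divisibility conditions, obtained from one binary counter by repeatedly folding a row of a grid into a taller grid.

## 1 Introduction

To separate two levels of a hierarchy, one can either import a separation from another formalism or exhibit a property that lies between them. For set quantifiers in modal logic, the known proof takes the first route. We show that the second is shorter, even though it starts from scratch.

### 1.1 Motivation and Related Work

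Van Benthem [Ben83] and ten Cate [Cat06] asked whether alternating set quantifiers yield a genuine hierarchy in modal logic. Kuusisto [Kuu08, Kuu15] proved that the hierarchy is infinite over finite directed graphs. Reiter [Rei16] then separated all its levels, for several modal languages and classes of graphs (see also [Rei18, Ch. 6]). Related hierarchies arise in distributed computing [Rei24, MRST26].

Reiter starts from the separations for monadic second-order logic on grids, due to Matz, Schweikardt and Thomas [MST02] and to Matz [Mat02]. He converts them into modal separations by means of the tiling theorem of Giammarresi, Restivo, Seibert and Thomas [GRST96]. He then carries them to other graphs through five encodings, each with a forward and a backward translation.

### 1.2 Contribution

We prove all of Reiter's main theorem without any of these results. Three observations keep the argument short.

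- A modal formula only takes single steps, so a grid of height $2^m$ can be simulated in one row of a grid of height $m$ at the cost of one quantifier block. This *folding* produces all witnesses from a single counter.
- A modal formula can be checked directly by an automaton that reads columns, on grids and encoded grids alike. So neither a locality theorem nor a backward translation is needed.
- The image of an encoding need not be definable. It suffices that a grid can be read off the graph, and one such reading serves every class.

Several ingredients are borrowed. Playing iterated counters against tower-sized column automata is the strategy of [MT97, Sch97, MST02], and such counters go back to Stockmeyer [Sto74]. To our knowledge, the use of least common multiples to separate $\Sigma_\ell$ from $\Pi_\ell$ on grids is due to Matz [Mat02]. We estimate them by the integral of Gelfond, Schnirelman and Nair (see [Nai82]). Our border formula and grid axioms are adapted from [Rei16]. The root that replaces the global modality is a spy point in the style of [BS95], a device also used in [Rei16].

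### 1.3 Outline

Section 2 fixes notation and Section 3 states the theorem. Section 4 derives it from three propositions, which are proved independently of one another in Sections 5, 6 and 7.

## 2 Notation and Terminology

### 2.1 Graphs and Grids

All structures are finite. $\mathrm{DIGRAPH}$ is the class of directed graphs, and $\mathrm{PDIGRAPH}$ that of directed graphs with a distinguished vertex. $\mathrm{GRAPH}[1,1]$ is the class of loopless undirected graphs with one labeling set $P$.

$\mathrm{GRID}$ consists, up to isomorphism, of the *grids* $\Gamma(m,n)$ with $m,n\ge1$. The elements of $\Gamma(m,n)$ are the *cells* $(i,j)$, in row $0\le i<m$ and column $0\le j<n$. Its two edge relations are
$$R_1\colon (i,j)\to(i-1,j),\qquad R_2\colon (i,j)\to(i,j-1).$$

### 2.2 The Logics

The language $\mathrm H$ is built from $\top$ and set symbols using $\neg$, $\vee$ and a diamond for each edge relation. We write $\Diamond$ on graphs and $\Diamond_1,\Diamond_2$ on grids, with dual boxes $\Box,\Box_1,\Box_2$. The language $\mathrm{HG}$ adds the global diamond $\mathsf E$ ("at some vertex"), whose dual is $\mathsf A$. The language $\mathrm{HBG}$ further adds diamonds for the inverse relations. We omit the nominals of [Rei16], since the only one available over our classes is equivalent to $\top$.

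On a pointed graph, formulas are evaluated at the distinguished vertex. Over the other classes one uses *sentences*, in which every atom and every non-global diamond lies in the scope of a global modality.

### 2.3 Alternation Hierarchies

Let $\Phi$ be one of the three languages. A $\Sigma_\ell(\Phi)$-formula consists of $\ell$ alternating, possibly empty blocks of set quantifiers, the first existential, followed by a *kernel* from $\Phi$. The class $\Pi_\ell(\Phi)$ is dual, and $\mathrm{BC}\Sigma_\ell(\Phi)$ is the Boolean closure of $\Sigma_\ell(\Phi)$. Prefixing formulas with $\mathsf A$ gives the classes $\mathsf A\Sigma_\ell(\mathrm H)$ and $\mathsf A\Pi_\ell(\mathrm H)$. A property is in $\Delta_\ell(\Phi)$ if it is definable in both $\Sigma_\ell(\Phi)$ and $\Pi_\ell(\Phi)$.

We rename bound variables and pass to prenex form without comment. In particular, $\Sigma_\ell$ and $\Pi_\ell$ are closed under $\wedge$ and $\vee$, and each is contained in both $\Sigma_{\ell+1}$ and $\Pi_{\ell+1}$.

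A sentence is *flat* if its kernel is a Boolean combination of formulas $\mathsf E\psi$ with $\psi\in\mathrm H$. Prenexing preserves flatness.

## 3 Main Results

**Theorem 1.** *For every $\ell\ge1$, the following separations hold between the families of definable properties.*

| | Separation | Kernel $\Phi$ | Structures |
|---|---|---|---|
| (a) | $\Delta_{\ell+1}(\Phi)\not\subseteq\mathrm{BC}\Sigma_\ell(\Phi)$ | $\mathrm{HG}$, $\mathrm{HBG}$ | $\mathrm{GRID}$, $\mathrm{DIGRAPH}$, $\mathrm{GRAPH}[1,1]$ |
| (b) | $\Sigma_\ell(\Phi)$ and $\Pi_\ell(\Phi)$ are incomparable | $\mathrm{HG}$, $\mathrm{HBG}$ | $\mathrm{GRID}$, $\mathrm{DIGRAPH}$, $\mathrm{GRAPH}[1,1]$ |
| (c) | $\Sigma_\ell(\Phi)$ and $\Pi_\ell(\Phi)$ are incomparable | $\mathrm H$ | $\mathrm{PDIGRAPH}$ |
| (d) | $\mathsf A\Sigma_\ell(\Phi)\not\subseteq\mathsf A\Pi_\ell(\Phi)$ | $\mathrm H$ | $\mathrm{DIGRAPH}$ |
| (e) | $\Delta_{\ell+1}(\Phi)\not\subseteq\mathrm{BC}\Sigma_\ell(\Phi)$ | $\mathrm H$ | $\mathrm{PDIGRAPH}$ |

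Parts (a)–(d) form Theorem 2 of [Rei16], where (d) is stated only for $\ell\ge2$. Part (e) was left open there.

## 4 Top-Level Proof

### 4.1 The Three Ingredients

Define
$$a_1(m)=2^m,\qquad b_1(m)=\operatorname{lcm}(1,\dots,2^m),$$
$$a_{k+1}(m)=2^m a_k(2^m),\qquad b_{k+1}(m)=2^m b_k(2^m).$$
Our witnesses say that these numbers divide the width of a grid.

**Proposition 2 (Counting).** *For every $k\ge1$ there are a flat $\Sigma_k$-sentence $\alpha_k$ and flat $\Pi_k$-sentences $\alpha'_k$, $\beta_k$ with the following property. On $\Gamma(m,n)$, each of $\alpha_k,\alpha'_k$ holds iff $a_k(m)\mid n$, and $\beta_k$ holds iff $b_k(m)\mid n$.*

Next we turn grids into graphs. Give the cell $(i,j)$ the *color* $(-i-2j)\bmod 5$.

- The undirected graph $G(m,n)$ consists of the cells, all labeled $P$, joined by the grid edges. To each cell of color $c$ we attach a path of $c$ new unlabeled vertices, called its *tail*.
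- The directed graph $\vec G(m,n)$ is obtained from $G(m,n)$ by forgetting $P$ and reading each edge as two opposite arcs. In addition, each cell gets an arc to a new *sink* of its own, and one new *root* gets an arc to every cell.

Each of the four classes now contains a family $F(m,n)$. It is $\Gamma(m,n)$ for $\mathrm{GRID}$, $G(m,n)$ for $\mathrm{GRAPH}[1,1]$, $\vec G(m,n)$ for $\mathrm{DIGRAPH}$, and $\vec G(m,n)$ pointed at its root for $\mathrm{PDIGRAPH}$.

**Proposition 3 (Transfer).** *Let $\mathcal C$ be one of the four classes. Put $\Psi=\mathrm H$ if $\mathcal C=\mathrm{PDIGRAPH}$, and $\Psi=\mathrm{HG}$ otherwise. There are a $\Pi_1(\Psi)$-formula $\gamma$ and a translation $\varphi\mapsto\varphi^*$ of flat sentences about grids, which keeps the quantifier prefix and yields a kernel in $\Psi$, such that:*

1. *$F(m,n)\models\gamma$, and $F(m,n)\models\varphi^*$ iff $\Gamma(m,n)\models\varphi$.*
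2. *For every $\mathfrak A\in\mathcal C$ satisfying $\gamma$ there is a grid $\Gamma$ such that, for all $\varphi$, we have $\mathfrak A\models\varphi^*$ iff $\Gamma\models\varphi$.*

*Moreover, some $\eta\in\mathrm H$ holds in $\vec G(m,n)$ exactly at the root, whenever $m\ge2$.*

Finally, for a family $F\in\{\Gamma,G,\vec G\}$, put
$$W_m(\varphi)=\{n\ge1:\varphi\text{ holds at some vertex of }F(m,n)\}.$$

**Proposition 4 (Lower bound).** *Let $\ell\ge1$ and $\varphi_1,\dots,\varphi_t\in\Sigma_\ell(\mathrm{HBG})$. For all sufficiently large $m$:*

1. *no $W_m(\varphi_i)$ is the set of positive multiples of $b_\ell(m)$;*
2. *no Boolean combination of the sets $W_m(\varphi_i)$ is the set of positive multiples of $a_{\ell+1}(m)$.*

### 4.2 Proof of Theorem 1

Fix a class $\mathcal C$, and let $m\ge2$. For $\varphi\in\Sigma_\ell(\mathrm{HBG})$, the set $\{n:F(m,n)\models\varphi\}$ equals $W_m(\eta\wedge\varphi)$ in the pointed case and $W_m(\varphi)$ otherwise. So Proposition 4 applies to such sets.

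**(b), (c).** The $\Pi_\ell(\Psi)$-formula $\beta_\ell^*$ holds in $F(m,n)$ iff $b_\ell(m)\mid n$. By Proposition 4(1), it has no equivalent in $\Sigma_\ell(\mathrm{HBG})$. Its negation gives the opposite noninclusion.

**(a), (e).** The formulas $\gamma\wedge\alpha_{\ell+1}^*$ and $\gamma\wedge(\alpha'_{\ell+1})^*$ are equivalent over $\mathcal C$, by Propositions 2 and 3(2). They therefore define a property in $\Delta_{\ell+1}(\Psi)$. It holds of $F(m,n)$ iff $a_{\ell+1}(m)\mid n$. By Proposition 4(2), it is not definable in $\mathrm{BC}\Sigma_\ell(\mathrm{HBG})$.

**(d).** Using the translation for $\mathrm{PDIGRAPH}$, form the $\mathsf A\Sigma_\ell(\mathrm H)$-sentence $\mathsf A(\eta\to\neg\beta_\ell^*)$. It fails in $\vec G(m,n)$ iff $b_\ell(m)\mid n$. If it were equivalent to $\mathsf A\psi$ with $\psi\in\Pi_\ell(\mathrm H)$, then $W_m(\neg\psi)$ would be the set of positive multiples of $b_\ell(m)$ for all $m\ge2$. This contradicts Proposition 4(1). ∎

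## 5 Counting on Grids

This section proves Proposition 2. Throughout, we work on $\Gamma(m,n)$ and write $q=2^m$.

### 5.1 A Single Counter

The sentence
$$\mathrm{const}_r(X):=\mathsf A\big((X\to\Box_rX)\wedge(\Diamond_rX\to X)\big)$$
says that $X$ is a union of columns if $r=1$, and of rows if $r=2$. With $\oplus$ denoting exclusive or, let $\mathrm{count}$ be the conjunction of the following lines, in the variables $\bar K=(T,L,D,X,C,Z)$:
$$\begin{aligned}
&\mathsf ET\wedge\mathrm{const}_2(T)\wedge\mathsf A\Box_1\neg T,\\
&\mathsf EL\wedge\mathrm{const}_1(L)\wedge\mathsf A\Box_2\neg L,\\
&\mathsf A\big(C\leftrightarrow\Box_1(C\wedge X)\big),\\
&\mathrm{const}_1(Z)\wedge\mathsf A\big(T\to(Z\leftrightarrow(C\wedge X))\big),\\
&\mathrm{const}_2(D)\wedge\mathsf A\big(\Diamond_2\top\to\big(X\leftrightarrow\Diamond_2((X\oplus C)\vee(Z\wedge D))\big)\big).
\end{aligned}$$

The first two lines say that $T$ is row $m-1$ and $L$ is column $n-1$. Read column $j$ of $X$ as a binary number $x_j$, with row $i$ of weight $2^i$. The third line says that $(i,j)\in C$ iff all bits of $x_j$ below position $i$ are $1$. Thus $C$ is the carry, and $X\oplus C$ spells $(x_j+1)\bmod q$. The fourth line says that $Z$ consists of the columns with $x_j=q-1$. The last says that $D$ spells the same number $d$ in every column, and that
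$$x_{j+1}=\begin{cases}x_j+1&\text{if }x_j<q-1,\\ d&\text{if }x_j=q-1.\end{cases}$$
Hence $\mathrm{count}$ has exactly one solution for each pair $d,x_0\in\{0,\dots,q-1\}$.

We also use
$$\mathrm{zero}:=\mathsf A\neg D,\qquad\mathrm{start}:=\mathsf A\big(\Box_2\bot\to(X\leftrightarrow D)\big),\qquad\mathrm{end}:=\mathsf A(L\to Z).$$
The first two say $d=0$ and $x_0=d$. If $x_0=d$, then column $j$ lies in $Z$ iff $q-d$ divides $j+1$, so $\mathrm{end}$ says that $q-d$ divides $n$. As $q-d$ ranges over $1,\dots,q$, the case $k=1$ of Proposition 2 is given by
$$\begin{aligned}
\alpha_1&:=\exists\bar K\,(\mathrm{count}\wedge\mathrm{start}\wedge\mathrm{zero}\wedge\mathrm{end}),\\
\alpha'_1&:=\forall\bar K\,(\mathrm{count}\wedge\mathrm{start}\wedge\mathrm{zero}\to\mathrm{end}),\\
\beta_1&:=\forall\bar K\,(\mathrm{count}\wedge\mathrm{start}\to\mathrm{end}).
\end{aligned}$$

The same counter lets us look $q$ columns back.

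**Lemma 5.** *For every $\psi\in\mathrm H$ there is a flat $\Pi_1$-sentence $\mathrm{jump}(\psi,Y)$ saying that*
$$Y=\{(i,j):j\ge q\text{ and }\psi\text{ holds at }(i,j-q)\}.$$

*Proof.* With $\bar K$ and $U$ renamed apart from $Y$ and the variables of $\psi$, take
$$\forall\bar K\,\forall U\,\Big(\mathrm{count}\wedge\mathrm{zero}\wedge\mathsf A\big(U\leftrightarrow\Diamond_2((Z\wedge\psi)\vee(\neg Z\wedge U))\big)\to\mathsf A\big(Z\to(Y\leftrightarrow U)\big)\Big).$$
In a solution of $\mathrm{count}\wedge\mathrm{zero}$, the set $Z$ consists of the columns in one residue class modulo $q$. Every class occurs, because $x_0$ is arbitrary. The recursion for $U$ has a unique solution: $(i,j)\in U$ iff there is a last column $j'<j$ in $Z$ and $\psi$ holds at $(i,j')$. If column $j$ is itself in $Z$, then $j'$ exists iff $j\ge q$, and in that case $j'=j-q$. So the conclusion says that $Y$ is correct on $Z$, and every column lies in some $Z$. ∎

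### 5.2 Folding a Row into a Grid

**Lemma 6.** *Let $k\ge1$. For every flat $\Sigma_k$-sentence $\varphi$ there is a flat $\Sigma_{k+1}$-sentence $\varphi^+$ such that*
$$\Gamma(m,n)\models\varphi^+\quad\text{iff}\quad q\mid n\ \text{ and }\ \Gamma(q,n/q)\models\varphi.$$
*The same holds with $\Pi$ in place of $\Sigma$.*

*Proof.* Suppose first that $q\mid n$. Identify the cell $(i,j)$ of $\Gamma(q,n/q)$ with the cell $(0,qj+i)$ in row $0$ of $\Gamma(m,n)$. Let $\kappa$ be the kernel of $\varphi$. Take fresh variables $\bar K$, and a fresh $Y_\psi$ for each subformula $\Diamond_2\psi$ of $\kappa$. Define a translation $\psi\mapsto\psi'$ that fixes atoms, commutes with $\neg$ and $\vee$, and satisfies
$$(\Diamond_1\psi)'=\Diamond_2(\neg Z\wedge\psi'),\qquad(\Diamond_2\psi)'=Y_\psi,\qquad(\mathsf E\psi)'=\mathsf E(\Box_1\bot\wedge\psi').$$
The new variables are specified by the flat $\Pi_1$-sentence
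$$\delta:=\mathrm{count}\wedge\mathrm{start}\wedge\mathrm{zero}\wedge\bigwedge_{\Diamond_2\psi}\mathrm{jump}(\psi',Y_\psi).$$

Whatever values the variables of $\kappa$ have, $\delta$ has exactly one solution $(\bar K,\bar Y)$. Indeed, the first three conjuncts determine $\bar K$, with $Z$ consisting of the columns $\equiv-1\pmod q$. The sets $Y_\psi$ are then determined one by one, starting from the innermost subformulas.

Under this solution, $\psi'$ holds at $(0,qj+i)$ iff $\psi$ holds at $(i,j)$, where the variables of $\kappa$ are restricted to row $0$. This follows by induction on $\psi$:

- For $\Diamond_1$, column $qj+i-1$ exists and avoids $Z$ exactly when $i>0$, and it then represents $(i-1,j)$.
- For $\Diamond_2$, column $qj+i-q$ exists exactly when $j>0$, and it then represents $(i,j-1)$.
- For $\mathsf E$, the formula $\Box_1\bot$ defines row $0$.

By uniqueness of the solution, $\kappa$ is thus expressed by both
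$$\exists\bar K\,\exists\bar Y\,(\delta\wedge\kappa')\in\Sigma_2\qquad\text{and}\qquad\forall\bar K\,\forall\bar Y\,(\delta\to\kappa')\in\Pi_2.$$
Replace $\kappa$ in $\varphi$ by whichever of these begins with the quantifier of the $k$-th block of $\varphi$. The result has $k+1$ blocks. It is true in $\Gamma(m,n)$ iff $\varphi$ is true in $\Gamma(q,n/q)$, since restriction to row $0$ maps the subsets of the first grid onto those of the second. Conjoining it with $\alpha_1$, which says $q\mid n$, gives $\varphi^+$. ∎

Proposition 2 now follows by induction, with $\alpha_{k+1}=\alpha_k^+$, $\alpha'_{k+1}=(\alpha'_k)^+$ and $\beta_{k+1}=\beta_k^+$. ∎

## 6 From Grids to Graphs

This section proves Proposition 3. For $\mathcal C=\mathrm{GRID}$ we take $\varphi^*=\varphi$ and $\gamma=\mathsf E\top$, so only the three classes of graphs remain.

### 6.1 Axioms for Grids

Consider structures with relations $R_1,R_2$ and a set $S$. Let $\theta$ be the flat $\Pi_1$-sentence stating, for all $X$ and for $r=1,2$:

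1. $\mathsf A(\Diamond_rX\to\Box_rX)$;
2. $\mathsf A(\Box_rX\to X)\to\mathsf AX$;
3. $\mathsf A(\Diamond_1\Diamond_2X\leftrightarrow\Diamond_2\Diamond_1X)\wedge\mathsf A(\Diamond_1\top\wedge\Diamond_2\top\to\Diamond_1\Diamond_2\top)$;
4. $\mathsf ES\wedge\big(\mathsf E(S\wedge X)\wedge\mathsf A(X\to\Box_1X\wedge\Box_2X)\to\mathsf AX\big)$.

**Lemma 7.** *The grid $\Gamma(m,n)$ with $S=\{(m-1,n-1)\}$ satisfies $\theta$. Conversely, every model of $\theta$ is a grid once $S$ is forgotten.*

*Proof.* In a grid, the relations are commuting partial functions without cycles, and every cell is reachable from $(m-1,n-1)$. This gives the first claim.

Conversely, by (1) each $R_r$ is a partial function $f_r$. Apply (2) to the set of points at which $f_r$ can be iterated only finitely often. It shows that the number $h_r(u)$ of possible iterations at $u$ is always finite. By (3), $f_1f_2=f_2f_1$ as partial functions, and this composite is defined wherever both $f_1$ and $f_2$ are.

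We claim that $h_1(f_2u)=h_1(u)$ whenever $f_2u$ is defined, and argue by induction on $h_1(u)$. If $f_1u$ is undefined, then so is $f_1f_2u$, and both sides are $0$. Otherwise $f_1f_2u=f_2f_1u$ is defined, and
$$h_1(f_2u)=1+h_1(f_2f_1u)=1+h_1(f_1u)=h_1(u).$$
The same holds with the indices exchanged. So $f_r$ is defined exactly where $h_r>0$, and it lowers $h_r$ by one while preserving the other coordinate of $h=(h_1,h_2)$.

By (4), there is a point $s\in S$, and every point is reachable from it. The points are therefore exactly the $f_1^if_2^js$ with $0\le i\le h_1(s)$ and $0\le j\le h_2(s)$, and $h$ maps such a point to $h(s)-(i,j)$. Hence $h$ is an isomorphism onto $\Gamma(h_1(s)+1,h_2(s)+1)$. ∎

### 6.2 Reading a Grid off a Graph

Let $p:=P$ over $\mathrm{GRAPH}[1,1]$, and $p:=\Diamond\Box\bot$ over the two directed classes. In $F(m,n)$, this formula holds exactly at the cells. Put
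$$\tau_c:=\Diamond^c\Big(\Diamond^cp\wedge\bigwedge_{0\le i<c}\neg\Diamond^ip\Big),\qquad\chi_c:=p\wedge\tau_c\wedge\neg\tau_{c+1}.$$
At a cell, $\tau_c$ says that a walk of length $c$ leads to a vertex whose distance to the set of cells is exactly $c$. The root is unreachable and sinks lead nowhere. So for $c\ge1$, this vertex must be the $c$-th vertex of the cell's own tail. Hence $\chi_0,\dots,\chi_4$ define the five colors.

We may then take $\eta:=\neg p\wedge\Diamond\chi_0\wedge\Diamond\chi_4$. The cells $(0,0)$ and $(1,0)$ have colors $0$ and $4$, and the root is the only non-cell with arcs to two cells.

A step along $R_1$, $R_2$, $R_2^{-1}$, $R_1^{-1}$ changes the color by $1,2,3,4$ modulo $5$, respectively. Accordingly, for $r=1,\dots,4$ we define
$$\langle r\rangle\psi:=\bigvee_{c=0}^{4}\big(\chi_c\wedge\Diamond(\chi_{(c+r)\bmod5}\wedge\psi)\big),\qquad\sigma:=\neg\langle3\rangle\top\wedge\neg\langle4\rangle\top.$$
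In an arbitrary graph $\mathfrak A\in\mathcal C$, let $M(\mathfrak A)$ be the possibly empty structure on the vertices satisfying $p$, in which $R_1,R_2$ are the relations followed by $\langle1\rangle,\langle2\rangle$, and $S$ is defined by $\sigma$. By the above, $M(F(m,n))$ is $\Gamma(m,n)$ with $S=\{(m-1,n-1)\}$.

*Unpointed graphs.* Obtain $\varphi^*$ from $\varphi$ by replacing $\Diamond_r$ with $\langle r\rangle$, $S$ with $\sigma$, and $\mathsf E(\cdot)$ with $\mathsf E(p\wedge\cdot)$. By induction on formulas, with sets restricted to $p$, we have $\mathfrak A\models\varphi^*$ iff $M(\mathfrak A)\models\varphi$. Taking $\gamma:=\theta^*$, both claims of Proposition 3 follow from Lemma 7.

*Pointed graphs.* Use the same translation, but replace $\mathsf E(\cdot)$ with $\Diamond(p\wedge\cdot)$. Let $V$ be the set of successors of the distinguished vertex that satisfy $p$. Take
$$\gamma:=\theta^*\wedge\Big(\forall X\bigwedge_{r=1,2}(\mathsf E\Diamond_rX\to\mathsf EX)\Big)^{*}.$$
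The second conjunct says that $V$ is closed under $R_1$ and $R_2$. If it is, then for flat $\varphi$ we have $\mathfrak A\models\varphi^*$ iff the restriction of $M(\mathfrak A)$ to $V$ satisfies $\varphi$. In $F(m,n)$, the set $V$ consists of all cells. Both claims again follow from Lemma 7. ∎

## 7 Automata and Pumping

This section proves Proposition 4. Let $\mathrm{tow}_0(x)=x$ and $\mathrm{tow}_{k+1}(x)=2^{\mathrm{tow}_k(x)}$. Automata are nondeterministic, and we consider only nonempty words.

### 7.1 Reading Columns

**Lemma 8.** *For $\ell\ge1$ and $\varphi\in\Sigma_\ell(\mathrm{HBG})$ there is a constant $c$ with the following property. For every $m$, the set $W_m(\varphi)$ consists of the lengths accepted by some one-letter automaton with at most $\mathrm{tow}_\ell(cm)$ states.*

*Proof.* Let *layer* $j$ of $F(m,n)$ consist of the cells of column $j$ together with their tails and sinks, if any. The root, if any, goes into layer $0$. Name each vertex of a layer by its row and its position relative to its cell, with a separate name for the root. At most $7m$ names are needed. Apart from the arcs leaving the root, all edges join equal or adjacent layers. The shape of layer $j$ and its edges to layer $j-1$ depend only on $m$, on $j\bmod5$, and on whether $j=0$.

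Code an assignment to finitely many set variables by a word with one letter per layer. A letter lists a set of names for each variable, and unused names are ignored. Every word of length $n$ then codes one assignment on $F(m,n)$, and every assignment has a code.

*Kernels.* An equation $Y=\Diamond X$, for any forward or backward diamond, can be checked with $2^{O(m)}$ states. The automaton keeps track of the shape of the current layer and stores the last two letters. It verifies the equation on a layer as soon as the next layer, or the end of the word, has been seen. For the arcs leaving the root, it also stores the root's two bits and whether $X$ has contained a cell so far. An equation $Y=\mathsf EX$ requires only flags recording whether $X$ is empty and whether $Y$ is empty or full. Equations for atoms and Boolean connectives are checked letter by letter.

To check an $\mathrm{HBG}$-sentence with free set variables, guess the truth set of every subformula, verify the corresponding equations in parallel, and verify that the truth set of the sentence itself is nonempty. This takes $2^{O(m)}$ states.

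*Quantifiers.* An existential block is a projection, which adds no states. A negation costs one exponential, by the subset construction. So a $\Sigma_\ell$-sentence with free set variables can be checked with $\mathrm{tow}_\ell(O(m))$ states.

Finally, write $\varphi=\bar Q\,\kappa$ with kernel $\kappa$, and take a fresh variable $J$. Then $\varphi$ holds at some vertex iff $\bar Q\,\mathsf E(J\wedge\kappa)$ holds for some singleton $J$. Checking that $J$ is a singleton multiplies the number of states by a constant. Projecting $J$ away leaves an alphabet with one letter. ∎

### 7.2 Outgrowing the Automata

Write $2^m=2k+2$. The integral $\int_0^1x^k(1-x)^k\,dx$ lies in $(0,4^{-k}]$. Expanding the integrand shows that its product with $b_1(m)$ is an integer. Hence $b_1(m)\ge4^k=\mathrm{tow}_2(m)/4$. By induction on $\ell$,
$$b_\ell(m)\ge\mathrm{tow}_{\ell+1}(m)/4,\qquad a_{\ell+1}(m)\ge\mathrm{tow}_{\ell+1}(m),$$
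and $a_{\ell+1}(m)$ is a power of two.

*Proof of Proposition 4.* Choose one constant $c$ in Lemma 8 that works for all $\varphi_i$, and put $N=\mathrm{tow}_\ell(cm)$. Since $\mathrm{tow}_{\ell+1}(m)=\mathrm{tow}_\ell(2^m)$, both $b_\ell(m)$ and $a_{\ell+1}(m)$ exceed $N$ for all large $m$. In an automaton with at most $N$ states, every run of length at least $N$ contains a loop of length between $1$ and $N$.

(1) Removing loops shows that a nonempty $W_m(\varphi_i)$ has an element at most $N$, whereas $b_\ell(m)>N$.

(2) Let $\Lambda=\operatorname{lcm}(1,\dots,N)$. Repeating a loop shows, for $s\ge1$, that $s\Lambda\in W_m(\varphi_i)$ implies $(s+1)\Lambda\in W_m(\varphi_i)$. So membership of $s\Lambda$ in any Boolean combination of these sets is eventually constant in $s$. On the other hand, $a_{\ell+1}(m)$ is a power of two larger than $N$. It therefore divides $s\Lambda$ for no odd $s$, although it does so whenever it divides $s$. ∎
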